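# SELF-NORMALIZED LAWS OF THE ITERATED LOGARITHM: SHORT PROOFS BY MARTINGALE CONVERGENCE

Claude

*Autonomous unpublished manuscript*

De la Peña, Klass and Lai proved an upper law of the iterated logarithm for every adapted sequence, centered at truncated conditional means and normalized by the root of its sum of squares. They also proved the matching lower bound for martingales with predictably bounded increments. We derive both statements, with the original hypotheses and constants, from the convergence theorem for nonnegative martingales. For the upper half, the martingale is built without truncation, and the random truncation levels enter only through a pointwise inequality. For the lower half, a single product martingale on each block replaces the central limit theorem and all tail estimates. A short proof of the expectation form of the law is included.

**1. Introduction.** Dividing a sum by the root of its sum of squares, as one does implicitly in forming Student's $t$-statistic, limits the influence of any single large term. De la Peña, Klass and Lai (2004), cited below as DKL, showed that this effect is strong enough to give a law of the iterated logarithm (LIL) with no assumptions on moments or dependence.

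Let $\{X_n\}$ be adapted to a filtration $\{\mathcal F_n\}$, and write

$$S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad \ell_n=\log\log(V_n\vee e^e),\qquad v_n=V_n\ell_n^{-1/2}.$$

The sequence $v_n$ is nondecreasing, and it tends to infinity when $V_n$ does. Let $P_i$ be a regular conditional distribution of $X_i$ given $\mathcal F_{i-1}$, and put $\mu_i(c,d)=\int_{[c,d)}x\,P_i(dx)$. For $0<\gamma<1$, set

$$C_\gamma=-\{\gamma+\log(1-\gamma)\}/\gamma^2=\sum_{j\ge2}\gamma^{j-2}/j.$$

Given $\lambda>0$, define $h>0$, $\gamma$, $a_\lambda$ and $b_\lambda$ by

$$h-\log(1+h)=\lambda^2,\qquad \gamma=\frac h{1+h},\qquad a_\lambda=\frac{\lambda}{\gamma C_\gamma},\qquad b_\lambda=\frac h\lambda.\tag{1.1}$$

As $\lambda\to0$ we have $h^2\sim2\lambda^2$, so $b_\lambda\to\sqrt2$. Theorem 5.4 of DKL states that

$$\limsup_{n\to\infty}\frac{S_n-\sum_{i=1}^n\mu_i(-\lambda v_n,a_\lambda v_n)}{V_n\ell_n^{1/2}}\le b_\lambda\qquad\text{a.s. on }\{V_n\to\infty\}.\tag{1.2}$$

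Their Theorem 6.1 concerns martingale differences with $|X_n|\le m_n$, where $m_n$ is $\mathcal F_{n-1}$-measurable. It states that if $V_n\to\infty$ and $m_n/v_n\to0$ a.s., then

$$\limsup_{n\to\infty}\frac{S_n}{V_n\ell_n^{1/2}}=\sqrt2\qquad\text{a.s.}\tag{1.3}$$

DKL do not label any one result as their main theorem. We take it to be the LIL (1.2)–(1.3) announced in their introduction, and we prove its two halves in Sections 2 and 3. Section 4 proves their other principal result on the iterated logarithm, the moment bound in their Theorem 4.1.

The original proof of (1.2), outlined again in de la Peña, Klass and Lai (2007), is organized around the fact that $v_n$ is unknown at time $i<n$. It freezes the truncation levels with two families of stopping times, constructs a truncated supermartingale for each block, and sums the resulting maximal inequalities. The proof in Section 2 has no stopping times and no probability estimates, because its martingale does not depend on the truncation at all.

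The ingredients of that proof are known. The logarithmic inequality is the one used by DKL. The likelihood ratio appears for i.i.d. variables in Section 4 of de la Peña, Klass and Lai (2007), where the underlying observation is credited to Chan and Lai. Mixing over the parameter is the method of Robbins and Siegmund (1970). For short upper bounds of this kind under tail or boundedness assumptions, see Koolen (2017), Howard, Ramdas, McAuliffe and Sekhon (2021) and Orabona (2026).

The larger saving is in the lower half of (1.3). DKL divide each geometric block into a growing number of sub-blocks and compare sums of squares with conditional variances by an inequality of Freedman. They then apply a conditional martingale central limit theorem uniformly over the sub-blocks, followed by the conditional Borel–Cantelli lemma.

For normalization by conditional variances, the corresponding theorem is due to Stout (1970). Freedman (1975) approaches it through Laplace transforms of crossing times. The argument closest to ours is that of Shafer and Vovk [(2001), Chapter 5], developed further by Miyabe and Takemura (2013). On each block it sells a signed combination of three exponential martingales, and a case analysis with several tuned constants keeps the seller solvent. Sasai, Miyabe and Takemura (2019) adapt this approach to self-normalized martingales, using differences of mixtures and products. They obtain an integral test, which is finer than (1.3), under the stronger condition $m_n=O(V_n\ell_n^{-3/2})$.

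From these game-theoretic proofs we take the idea of selling martingales in nonsummable amounts, the products $\prod(1+\theta X_i)$, and blocks of superexponential length. What we add is the observation that one product per block suffices. There is no need to keep it from becoming large, since a large value at any time in the block already gives (1.3) by the arithmetic–geometric mean inequality. Other martingale approaches to lower bounds are due to Balsubramani (2014), for the simple random walk, and Krylov (1995), for the Wiener process. We have not been able to consult the latter paper, so we cannot rule out an overlap in the Brownian case.

Sections 2 and 3 rest on one theorem: *a nonnegative martingale converges a.s. to a finite limit.* We record a textbook consequence.

LEMMA 1.1. *If $\{N_n\}$ is a martingale with $N_0=0$ and $|N_n-N_{n-1}|\le1$, then $P\{N_n\to-\infty\}=0$.*

PROOF. For $j\ge1$, let $\tau_j=\inf\{n:N_n>j\}$. The martingale $j+1-N_{n\wedge\tau_j}$ is nonnegative, so $N_n$ has a finite limit a.s. on $\{\tau_j=\infty\}$. A path tending to $-\infty$ has $\tau_j=\infty$ for some $j$. □

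**2. The upper LIL for adapted sequences.** The left side of the next inequality does not depend on the interval $J$. We may therefore choose $J$ after the whole path has been seen.

LEMMA 2.1. *Let $0<\gamma<1$, $c\ge C_\gamma$ and $f(y)=\exp(y-cy^2)$. If $J$ is an interval with $(0,1/c)\subset J\subset[-\gamma,\infty)$, then*

$$f(y)\le1+y\,\mathbb 1(y\in J)\qquad\text{for all }y\in\mathbf R.$$

PROOF. If $y\notin J$, then $y-cy^2\le0$. If $y\in J$, it suffices to check that $y-\log(1+y)\le C_\gamma y^2$. This holds because the left side equals $\sum_{j\ge2}|y|^j/j$ for $-\gamma\le y\le0$, and is at most $y^2/2$ for $y\ge0$. □

THEOREM 2.2. *For every adapted sequence $\{X_n\}$ and every $\lambda>0$, the bound (1.2) holds with the constants (1.1).*

PROOF. Fix $p>1$, and take $c=pC_\gamma$ in Lemma 2.1. Since $f$ is positive and bounded,

$$Z_n(\theta)=\prod_{i=1}^n\frac{f(\theta X_i)}{\int f(\theta x)\,P_i(dx)}$$

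is a positive martingale with mean 1 for each $\theta>0$. Hence $\sum_{k\ge1}k^{-p}Z_n(p^{-k})$ is a positive martingale, and its supremum $W$ over $n$ is finite a.s.

Fix a path on which $W<\infty$ and $V_n\to\infty$. For each large $n$, choose $k\ge1$ so that $\theta=p^{-k}$ satisfies

$$\gamma/p<\theta\lambda v_n\le\gamma.\tag{2.1}$$

Then $k\sim\log V_n/\log p$, so $\log k\sim\ell_n$. Also $\theta a_\lambda v_n>1/c$, so Lemma 2.1 applies to $J=[-\theta\lambda v_n,\theta a_\lambda v_n)$ and gives

$$\int f(\theta x)\,P_i(dx)\le1+\theta\mu_i(-\lambda v_n,a_\lambda v_n)\le\exp\{\theta\mu_i(-\lambda v_n,a_\lambda v_n)\}.$$

Writing $T_n$ for the numerator in (1.2), we obtain

$$\theta T_n-c\theta^2V_n^2\le\log Z_n(\theta)\le\log(Wk^p)=(p+o(1))\ell_n.$$

Divide by $\theta$, and use (2.1) together with $V_n^2/v_n=v_n\ell_n=V_n\ell_n^{1/2}$. This yields

$$T_n\le\{p\gamma C_\gamma/\lambda+p^2\lambda/\gamma+o(1)\}\,V_n\ell_n^{1/2}.$$

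Let $p\downarrow1$ along a sequence. The constant tends to $(\gamma^2C_\gamma+\lambda^2)/(\gamma\lambda)$. By (1.1), $\gamma^2C_\gamma=\log(1+h)-\gamma$, so this limit equals $(h-\gamma)/(\gamma\lambda)=h/\lambda=b_\lambda$. □

COROLLARY 2.3. *Let $\{X_n\}$ be a supermartingale difference sequence with $X_n\ge-m_n$, where $0\le m_n<\infty$ is $\mathcal F_{n-1}$-measurable. Then $\limsup S_n/(V_n\ell_n^{1/2})\le b_\lambda$ a.s. on the event that $V_n\to\infty$ and $m_n\le\lambda v_n$ for all large $n$.*

PROOF. Almost surely, each $P_i$ is carried by $[-m_i,\infty)$ and has nonpositive mean. On the stated event $v_n\uparrow\infty$, so $\max_{i\le n}m_i\le\lambda v_n$ for large $n$. The truncation then discards only positive values. Hence every $\mu_i$ in (1.2) is nonpositive, and $S_n\le T_n$. □

**3. The lower half and the compact LIL for martingales.** A nonnegative martingale that starts at 1, has small relative jumps and ends near 0 exceeds the level $k$ with probability of order $1/k$. This near-equality in Ville's inequality is classical; see Lemma 1 of Robbins and Siegmund (1970) and, for an exact identity, de la Peña et al. (2026). The next lemma draws the consequence of $\sum1/k=\infty$ directly, without computing any probability.

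LEMMA 3.1. *Let $\{d_n\}$ be a martingale difference sequence with $|d_n|\le1$. Let $0=t_0\le t_1\le\cdots$ be stopping times, possibly infinite, with $t_k\to\infty$. Put*

$$M_{k,n}=\prod_{t_{k-1}<i\le n}(1+d_i),\qquad t_{k-1}\le n\le t_k.$$

*Then, a.s. on the event that all $t_k$ are finite and $M_{k,t_k}\to0$, we have $\max_nM_{k,n}>k$ for infinitely many $k$.*

PROOF. Define $N_0=0$ and

$$N_n-N_{n-1}=\min(1,M_{k,n-1}/k)\,d_n\qquad\text{for }t_{k-1}<n\le t_k.$$

The coefficient of $d_n$ is $\mathcal F_{n-1}$-measurable and lies in $[0,1]$, so Lemma 1.1 applies to $N$. On a block with $\max_nM_{k,n}\le k$, the increments telescope:

$$N_n-N_{t_{k-1}}=(M_{k,n}-1)/k.$$

This is at most 1 throughout the block, and it is at most $-1/(2k)$ at $n=t_k$ once $M_{k,t_k}\le1/2$. On the stated event, therefore, $N_n\to-\infty$ if all but finitely many blocks are of this kind. By Lemma 1.1, that has probability zero. □

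The following theorem contains (1.3), which is the case $P(G)=1$.

THEOREM 3.2. *Let $\{X_n\}$ be a martingale difference sequence with $|X_n|\le m_n$, where $m_n<\infty$ is $\mathcal F_{n-1}$-measurable. Then $\limsup S_n/(V_n\ell_n^{1/2})=\sqrt2$ a.s. on $G=\{V_n\to\infty,\ m_n/v_n\to0\}$.*

PROOF. Apply Corollary 2.3 to $\pm X_n$, and let $\lambda\to0$ along a sequence. This gives

$$\limsup_{n\to\infty}|S_n|/(V_n\ell_n^{1/2})\le\sqrt2\qquad\text{a.s. on }G.\tag{3.1}$$

For the lower bound, we use Lemma 3.1 with

$$t_k=\inf\{n:V_n\ge k!\},\qquad\theta_k=3(\log k)^{1/2}/k!\qquad(k\ge1),$$

and with $d_n=\theta_kX_n\mathbb 1(\theta_km_n\le1)$ for $t_{k-1}<n\le t_k$. The multiplier of $X_n$ is bounded and $\mathcal F_{n-1}$-measurable, so the $d_n$ are martingale differences, and $|d_n|\le1$.

Fix a path in $G$ on which (3.1) holds. All $t_k$ are finite. Since $X_n=o(V_n)$, we have $V_{n-1}\sim V_n$, and hence $V_{t_k}\sim k!$. It follows that, as $k\to\infty$ and uniformly in $t_{k-1}\le n\le t_k$,

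$$\ell_n\sim\log k,\qquad\theta_k^2V_{t_k}^2\sim9\log k,\qquad\theta_km_n=o(\theta_kv_{t_k})=o(1).\tag{3.2}$$

In particular, $d_n=\theta_kX_n$ throughout the $k$th block when $k$ is large.

Now sum the expansion $\log(1+y)=y-y^2/2+o(y^2)$ over the block. By (3.2), the total error is $o(\log k)$. The initial values $\theta_kS_{t_{k-1}}$ and $\theta_k^2V_{t_{k-1}}^2$ are $O(k^{-1}\log k)$, by (3.1) and $V_{t_{k-1}}\sim(k-1)!$. Thus, uniformly over the block,

$$\log M_{k,n}=\theta_kS_n-\tfrac12\theta_k^2V_n^2+o(\log k).\tag{3.3}$$

At $n=t_k$, (3.1) and (3.2) bound the right side by $(3\sqrt2-\frac92+o(1))\log k$. Since $3\sqrt2<\frac92$, we get $M_{k,t_k}\to0$.

By Lemma 3.1, a.s. on $G$ there are infinitely many $k$ whose block contains an $n$ with $M_{k,n}>k$. For these $n$, (3.3) and the arithmetic–geometric mean inequality give

$$\theta_kS_n\ge\tfrac12\theta_k^2V_n^2+(1-o(1))\log k\ge\theta_kV_n\{(2-o(1))\log k\}^{1/2}.$$

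Canceling $\theta_k$ and using $\ell_n\sim\log k$ completes the proof. □

The compact LIL, Corollary 6.2 of DKL, follows at once.

COROLLARY 3.3. *In Theorem 3.2, the cluster set of $R_n=S_n/(V_n\ell_n^{1/2})$ is $[-\sqrt2,\sqrt2]$ a.s. on $G$.*

PROOF. The theorem, applied to $\pm X_n$, shows that the upper and lower limits of $R_n$ are $\pm\sqrt2$. Since $R_n$ is bounded, $X_n=o(V_n)$ and $V_{n-1}\ell_{n-1}^{1/2}\sim V_n\ell_n^{1/2}$, we have $R_n-R_{n-1}\to0$. Every intermediate value is therefore a cluster point. □

**4. Moments of the iterated logarithm supremum.** DKL obtain their Theorem 4.1 from a fractional-moment maximal inequality and two integral estimates developed for their Theorem 3.6. The union bound over geometric scales of Darling and Robbins (1967), called stitching by Howard et al. (2021), gives it more quickly. We claim no novelty for the method. The one point requiring care is to keep the parameter within its allowed range without losing any of the exponential rate.

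We use Ville's inequality: *a nonnegative supermartingale $Y$ with $EY_0\le1$, right-continuous if time is continuous, satisfies $P\{\sup_tY_t>u\}\le1/u$ for all $u>0$.*

THEOREM 4.1. *Let $1<r\le2$ and $\eta,\theta_0>0$. Let $A_t$ and $B_t\ge0$ be processes on a complete probability space, indexed by $\{0,1,\ldots\}$ or by $[0,\infty)$, and right-continuous in the second case. Suppose that $\exp\{\theta A_t-(\theta B_t)^r/r\}$ is a supermartingale with mean at most 1 for each $0<\theta<\theta_0$. Let $L$ be positive and nondecreasing with $\int_1^\infty dx/(xL(x))<\infty$, and put*

$$U=\sup_t\frac{A_t^+}{(B_t\vee\eta)\,[1\vee\log L(B_t\vee\eta)]^{(r-1)/r}}.$$

*Let $0<\varepsilon<\theta_0\eta$, and let $\varphi\ge0$ be nondecreasing with $\varphi(x)\le e^{\varepsilon x}$ for all large $x$. Then $E\varphi(U)$ is bounded by a constant depending only on $\theta_0,\eta,r,\varepsilon,\varphi$ and $L$.*

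PROOF. Fix $\delta\in(\varepsilon,\theta_0\eta)$. For $k\ge0$, put

$$w_k=\min\{k+1,\ 1\vee\log L(\eta e^k)\},\qquad\theta_{(k)}=\delta w_k^{1/r}/(\eta e^k).$$

Since $1\le w_k\le e^k$, we have $\theta_{(k)}\le\delta/\eta<\theta_0$. By the integral test,

$$\sigma:=\sum_ke^{-w_k}\le\sum_k\{e^{-k-1}+1/L(\eta e^k)\}<\infty.$$

Let $x$ be so large that $y=\delta x-(e\delta)^r/r\ge1$. If $U>x$, there are $t$ and $k$ with $\eta e^k\le B_t\vee\eta<\eta e^{k+1}$ and $A_t>x\eta e^kw_k^{(r-1)/r}$. For this pair,

$$\theta_{(k)}A_t-(\theta_{(k)}B_t)^r/r>yw_k\ge y-1+w_k.$$

Ville's inequality, summed over $k$, gives $P\{U>x\}\le\sigma e^{1-y}$, which is a constant multiple of $e^{-\delta x}$. Since $\delta>\varepsilon$, this bounds $Ee^{\varepsilon U}$ and hence $E\varphi(U)$. □

REMARK 4.2. DKL assume in addition that $B_t$ is nondecreasing, that $L(cy)\le3cL(y)$ for $c\ge1$, and that $L(y^2)\le3L(y)$ for $y\ge1$. The proof above uses none of these conditions.

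## REFERENCES

BALSUBRAMANI, A. (2014). Sharp finite-time iterated-logarithm martingale concentration. arXiv:1405.2639.

DARLING, D. A. and ROBBINS, H. (1967). Iterated logarithm inequalities. *Proc. Natl. Acad. Sci. USA* **57** 1188–1192.

DE LA PEÑA, V. H., KLASS, M. J., DE LA PEÑA, V. K., LY, A., NEISHLOSS, L. and LIN, F. (2026). The exact Ville identity with applications to e-values. arXiv:2607.04620.

DE LA PEÑA, V. H., KLASS, M. J. and LAI, T. L. (2004). Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* **32** 1902–1933.

DE LA PEÑA, V. H., KLASS, M. J. and LAI, T. L. (2007). Pseudo-maximization and self-normalized processes. *Probab. Surv.* **4** 172–192.

FREEDMAN, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

HOWARD, S. R., RAMDAS, A., MCAULIFFE, J. and SEKHON, J. (2021). Time-uniform, nonparametric, nonasymptotic confidence sequences. *Ann. Statist.* **49** 1055–1080.

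KOOLEN, W. M. (2017). A quick and dirty finite time law of the iterated logarithm result. blog.wouterkoolen.info/QnD_LIL/post.html.

KRYLOV, N. V. (1995). A martingale proof of the Khinchin iterated logarithm law for Wiener processes. *Séminaire de Probabilités XXIX. Lecture Notes in Math.* **1613** 25–29.

MIYABE, K. and TAKEMURA, A. (2013). The law of the iterated logarithm in game-theoretic probability with quadratic and stronger hedges. *Stochastic Process. Appl.* **123**. arXiv:1208.5088.

ORABONA, F. (2026). From betting to empirical Bernstein LIL. Technical report written in 2018. arXiv:2605.22124.

ROBBINS, H. and SIEGMUND, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. *Ann. Math. Statist.* **41** 1410–1429.

SASAI, T., MIYABE, K. and TAKEMURA, A. (2019). Erdős–Feller–Kolmogorov–Petrowsky law of the iterated logarithm for self-normalized martingales: A game-theoretic approach. *Ann. Probab.* **47** 1136–1161.

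SHAFER, G. and VOVK, V. (2001). *Probability and Finance: It's Only a Game!* Wiley, New York.

STOUT, W. F. (1970). A martingale analogue of Kolmogorov's law of the iterated logarithm. *Z. Wahrsch. Verw. Gebiete* **15** 279–290.
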